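\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Exchange coupling of anisotropic quantum dots in a magnetic field:\\
a flux rule for switching by shape.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two electrons with Coulomb repulsion in a quartic double quantum dot
in a perpendicular magnetic field. We prove that the exact singlet-triplet
splitting $J$ can be switched off and reversed by changing only the shape of
the dots. In the semiclassical limit we obtain $J$, with its prefactor and an
error bound, for every anisotropy except one critical value and for cyclotron
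frequencies up to a small fixed fraction of the confinement frequency. The
sign of $J$ is set by the flux through the loop along which the electrons
exchange places. We show that this loop is unique and that, in an explicit
range of anisotropies, its area decreases strictly with the transverse
confinement. In that range, at large flux, we locate and count all zeros of
$J$ and show that they are simple. For weak repulsion the area is found in
closed form.
\end{abstract}
\maketitle

\section{Introduction.}

A gate between two spin qubits in neighbouring quantum dots (QD) requires an
exchange coupling $J$ that can be turned off \cite{BLD}. Itin \cite{Itin}
proposed to do this by deforming the dots in a fixed magnetic field. For a
quartic double well with confinement frequencies $\om_x,\om_y$, he found that
the Heitler-London and Hund-Mulliken values of $J$ pass through zero as
$\om_y/\om_x$ varies. These approximations have no error control, and they are
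known to be unreliable even for simple double dots \cite{Ped}.

Later evidence for the effect is numerical. Zhang, Melnikov and Leburton
\cite{ZML} diagonalized the Hamiltonian of two elliptic Gaussian dots and found
two singlet-triplet boundaries in the plane of field and aspect ratio.
Transitions driven by the field had been found earlier in single and double
dots \cite{WMC,Harju}. To our knowledge, there has been neither a proof that
the exact $J$ vanishes under a change of shape nor a rule giving the number and
positions of its zeros.

The mechanism we use is known in other settings. Instanton calculations for the
Wigner crystal attach an Aharonov-Bohm phase to each exchange path
\cite{OK,HK,Kim}. There, as in quantum wires \cite{KRM}, the paths are computed
numerically and the expansion is formal. The closest rigorous work is that of
Helffer and Sj\"ostrand \cite{HS87}. For one particle in a smooth double well
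and a small field, they proved that two tunneling paths give an oscillating
splitting, under hypotheses on the paths of least action. One-particle level
crossings have also been obtained on a ring \cite{BHR} and, in strong fields,
for specially constructed wells \cite{Buck}. For two electrons the paths lie in
four dimensions, the potential is singular, and it may have four minima. One
has to determine the paths before any such formula can be asserted. To count
the switching shapes one also has to know how the paths move when the dots are
deformed.

In the present paper we solve these problems for the Hamiltonian of
Ref.~\cite{Itin}. Let $2a$ be the distance between the dots, $l_B$ the magnetic
length, $\om_c$ the cyclotron frequency and $h=\hbar/m_e\om_xa^2$. For small
$h$ and $\om_c/\om_x$ we prove that
\[
J=J_0\,[\cos\varphi+O(h)],\qquad
\varphi=\frac{a^2}{l_B^2}\left[\cA+O(\om_c^2/\om_x^2+h)\right],\qquad J_0>0,
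\]
where $a^2\cA$ is the area of the exchange loop. The limit keeps the ratio of
Coulomb and confinement energies fixed, and this ratio is arbitrary. In section
II we determine the loop and study its area. In section III we derive the
formula for $J$ and find its zeros. That section follows the strategy of
Refs.~\cite{HS84,HS87}, with the estimates adapted to the present potential.
Section IV summarizes the results and their limits.

\section{Exchange paths in coupled anisotropic dots.}

\subsection{Model.}

The Hamiltonian is
\begin{equation}
H=\sum_{i=1,2}\left[\frac{({\bf p}_i-e{\bf A}({\bf r}_i)/c)^2}{2m_e}
+\frac{m_e\om_x^2}{8a^2}(x_i^2-a^2)^2+\frac{m_e\om_y^2}{2}y_i^2\right]
+\frac{e^2}{\kappa|{\bf r}_1-{\bf r}_2|},
\label{H}
\end{equation}
with ${\bf A}=B(-y,x)/2$. It is defined by its quadratic form and has discrete
spectrum. We put $J=E_{\rm t}-E_{\rm s}$, where $E_{\rm t}$ and $E_{\rm s}$ are
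the lowest eigenvalues on antisymmetric and symmetric functions. The Zeeman
term is omitted, since it does not affect the states with $S_z=0$.

We measure lengths in units of $a$ and energies in units of $m_e\om_x^2a^2$.
The parameters are
\[
h=\frac{\hbar}{m_e\om_xa^2},\quad g=\frac{e^2}{\kappa m_e\om_x^2a^3},\quad
\om=\frac{\om_y}{\om_x},\quad \eps=\frac{\om_c}{\om_x}\ge0,\quad
b=\frac{\eps}{h}=\frac{a^2}{l_B^2}.
\]
Since $h^2=ga^*/a$ with $a^*=\kappa\hbar^2/m_ee^2$, the limit $h\to0$ at fixed
$g$ describes a structure much larger than the Bohr radius of the material.
From now on $c$ and $C$ denote positive constants.

Write ${\bf r}_{1,2}=(X,Y)\pm(u,v)$, $q=(X,Y,u,v)$ and $\rho^2=u^2+v^2$. Then
$H=\frac14D^2+U$, where
\[
D=-ih\nabla-\eps\ba,\qquad \ba=(-Y,X,-v,u),
\]
\begin{equation}
U=\tfrac14(u^2+X^2-1)^2+u^2X^2+\om^2(Y^2+v^2)+\frac{g}{2\rho}.
\label{U}
\end{equation}
Define $\lambda>0$ by $4\lambda(1+2\lambda)^{3/2}=g$, and put
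\[
\nu=\min(\lambda,\om^2),\quad u_0=\sqrt{1+2\nu},\quad
\rho_0=(g/4\nu)^{1/3},\quad v_0=\sqrt{\rho_0^2-u_0^2}.
\]
Expanding the squares shows that $F=U-\min U$ equals
\begin{equation}
F=\tfrac14(u^2+X^2-u_0^2)^2+(u^2+\nu)X^2+\om^2Y^2+(\om^2-\nu)v^2+w(\rho^2),
\label{F}
\end{equation}
where $w(\rho^2)=\nu(\rho-\rho_0)^2(\rho+2\rho_0)/\rho$. We subtract $\min U$
from $H$.

There are two regimes. If $\om^2>\lambda$, then $v_0=0$ and $F$ has two zeros
$(0,0,\pm u_0,0)$. We call the electron pair \emph{aligned}. If
$\om^2<\lambda$, there are four zeros $(0,0,\pm u_0,\pm v_0)$, and we call the
pair \emph{tilted}. In both regimes the zeros are nondegenerate. We exclude
$\om^2=\lambda$ and write $q_0=(0,0,u_0,v_0)$.

\subsection{Paths of least action.}

The action of a path is $I[\gamma]=\int(|\dot\gamma|^2+F)\,dt$. Let
$\dist(q,q')$ be its infimum over paths of any duration from $q$ to $q'$, and
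let $d(q)=\dist(q,q_0)$. This distance is continuous, because $\rho^{-1/2}$ is
integrable along rays. Its gradient is bounded by $2\sqrt F$.

Let $\Pi_1=\{u=0\}$ and $\Pi_2=\{v=0\}$. The index $j=2$ will be used only in
the tilted regime. We minimize $I$ over paths with $\gamma(0)\in\Pi_j$ and
$\gamma-q_0\in H^1(0,\infty)$, and call the infimum $S_j/2$. Setting $Y=0$
lowers the action. Replacing $u,v$ by $|u|,|v|$ leaves it unchanged, so we
first take $u,v\ge0$.

\emph{The center of mass stays at rest.} For $j=2$, replace $(X,u)$ by
$(0,\sqrt{u^2+X^2})$. Neither the kinetic energy nor any term of (\ref{U})
increases, and the Coulomb term decreases unless $X\equiv0$.

For $j=1$ this replacement would violate $u(0)=0$. We complete squares instead,
in the manner of Bogomolny \cite{Bog}:
\begin{align}
\dot X^2+\dot u^2+\tfrac14(u^2+X^2-1)^2+u^2X^2
={}&\left[\dot u-\tfrac12(1-u^2-X^2)\right]^2+(\dot X+uX)^2\nonumber\\
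&+\frac{d}{dt}\left(u-\tfrac13u^3-uX^2\right).
\label{bog}
\end{align}
Let $\eta$ solve $\dot\eta=\frac12X^2-u\eta-\frac12\eta^2$ with $\eta(0)=0$.
Then $\eta\ge0$, and $\eta\in H^1$ because $X^2\in L^2$ and $u\to u_0>0$.
Replace $(X,u)$ by $(0,u+\eta)$. The first square in (\ref{bog}) and the
boundary terms are unchanged, and the second square disappears. The Coulomb
term decreases unless $\eta\equiv0$, that is, unless $X\equiv0$. Hence we may
set $X=Y=0$ in both problems.

\emph{The minimizer is unique.} In the quadrant $u,v\ge0$ we have
$F\ge c|q-q_0|^2$, so a minimizer exists by weak compactness in $H^1$. In the
variables $s=u^2$, $p=v^2$ the potential
\[
F=\tfrac14(s-1)^2+\om^2p+\tfrac12g(s+p)^{-1/2}-\min U
\]
is strictly convex. The kinetic energy is convex in $(s,p)$ as well, a fact
familiar from density functionals \cite{BBL}. Averaging $(s,p)$ over two
different minimizers would therefore lower the action. We denote the unique
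minimizer by $\gamma_j$ and put $m_j=\gamma_j(0)$.

\emph{The electrons do not collide.} As for minimizers in celestial mechanics
\cite{Marchal}, a local deformation excludes collisions. Suppose that
$\rho(t_1)=0$. Then $\rho\le C|t-t_1|^{1/2}$. For $j=1$, replace $v^2$ by
$v^2+\delta^2\chi^2$, where the cutoff $\chi(t)$ equals one near $t_1$. For
$j=2$, do the same to $u^2$. The kinetic and confinement terms grow by at most
$C\delta^2$. On an interval of length $c\delta^2$ we have $\rho\le\delta/2$,
and there $1/\rho$ falls by at least $1/\delta$. The action thus falls by at
least $c\delta-C\delta^2$, which is impossible.

Consequently the minimizer solves
\begin{equation}
\ddot u=F_s\,u,\qquad \ddot v=F_p\,v,\qquad \dot u^2+\dot v^2=F,\qquad
F_s=\frac{u^2-1}{2}-\frac{g}{4\rho^3},\qquad F_p=\om^2-\frac{g}{4\rho^3}.
\label{EL}
\end{equation}
The boundary conditions are $u(0)=\dot v(0)=0$ for $j=1$ and
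$v(0)=\dot u(0)=0$ for $j=2$. Neither $u$ nor $v$ vanishes identically, so
neither has a double zero, and $u,v>0$ for $t>0$. If signs are now allowed, the
only further minimizer is the mirror image $v\to-v$ of $\gamma_1$ in the
aligned regime.

\emph{The minimizer is nondegenerate and monotone.} Let $(\xi,\zeta)$ be a
variation of $(u,v)$ that keeps the initial point in $\Pi_j$. The quadratic
part of the action is
\begin{equation}
Q(\xi,\zeta)=\int_0^\infty\left[(\dot\xi^2+F_s\xi^2)+(\dot\zeta^2+F_p\zeta^2)
+u^2\xi^2+\frac{3g}{4\rho^5}(u\xi+v\zeta)^2\right]dt .
\label{Q}
\end{equation}
By (\ref{EL}), on a dense set of variations the first two brackets integrate to
$\int u^2|\partial_t(\xi/u)|^2$ and $\int v^2|\partial_t(\zeta/v)|^2$. Hence
$Q>0$ on nonzero variations. Since the Hessian of $F$ at $q_0$ is positive, $Q$
is a compact perturbation of a coercive form. It is therefore coercive in
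$H^1$.

The coefficient of $2\xi\zeta$ in (\ref{Q}) is $L=3guv/4\rho^5$, which is
positive for $t>0$. This gives monotonicity, as it does for domain walls in
two-component condensates \cite{ABCP}. Take $j=1$. The pair $(\dot u,\dot v)$
solves the linearized equations. Test them with
$(\xi,\zeta)=(\min(\dot u,0),\max(\dot v,0))$, which vanishes at $t=0$. Since
$L\ge0$, we get $Q(\xi,\zeta)\le0$. Thus $\dot u\ge0\ge\dot v$. At a zero of
either derivative with $t>0$, the linearized equation forces the other to
vanish too. Both zeros are double, so $\dot\gamma_1$ would vanish identically.
Therefore
\begin{equation}
\dot u>0>\dot v\quad\hbox{on }\gamma_1,\qquad
\dot v>0>\dot u\quad\hbox{on }\gamma_2\qquad(t>0),
\label{mono}
\end{equation}
where the second statement follows by interchanging $u$ and $v$.

Variations of $X$ and $Y$ decouple from (\ref{Q}). The form for $Y$ is
$\int(\dot Y^2+\om^2Y^2)$, and that for $X$ is
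$Q_X=\int[\dot X^2+\frac12(3u^2-1)X^2]$. For $j=2$ the latter is positive,
because $\frac12(3u^2-1)>F_s$ and $u$ is a positive solution with
$\dot u(0)=0$. For $j=1$,
\[
Q_X=\int_0^\infty\left\{(\dot X+uX)^2
+\left[\dot u-\tfrac12(1-u^2)\right]X^2\right\}dt .
\]
The quantity $\dot u^2-\frac14(1-u^2)^2$ has derivative
$-gu\dot u/2\rho^3\le0$ and is positive when $u=1$. Together with (\ref{mono})
this gives
\begin{equation}
\dot u>\tfrac12(1-u^2)\quad\hbox{on }\gamma_1 .
\label{fast}
\end{equation}
So $Q_X>0$, and the full second variation is coercive. By the implicit function
theorem, $\gamma_j$ depends analytically on $g$ and $\om$ in each regime.

Let $\Gamma$ be the closure of the two minimizing paths. These are $\gamma_1$
and its mirror image in the aligned regime, and $\gamma_1,\gamma_2$ in the
tilted regime. A minimizing sequence cannot approach a zero of $F$ other than
$q_0$, since reaching that zero already costs $S_j/2-o(1)$. It is therefore
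bounded in $H^1$. Convergence of the actions then makes a subsequence converge
strongly to a minimizer. Applying this to paths through a given point, we
obtain
\begin{equation}
d(q)+\dist(q,\Pi_j)>S_j/2\qquad(q\notin\Gamma).
\label{strict}
\end{equation}
For the same reason, almost minimizing paths from points near $\Gamma$ to $q_0$
are close in $H^1$ to a tail of a minimizer. There the action with fixed
initial point is strictly convex. Thus, near $\Gamma$, $d(q)$ is the action of
the unique nearby critical path. Coercivity shows that $d$ has a nondegenerate
minimum at $q_0$ and that $d|_{\Pi_j}$ has one at $m_j$.

\subsection{Area of the exchange loop.}

The paths $\gamma_j$ and their reflections in the two axes form a closed curve
in the $(u,v)$ plane. Since ${\bf r}_1=-{\bf r}_2=(u,v)$ on it, this is the
loop traced by the two electrons during an exchange. Let $\cA$ be its area.
With $\Theta_j=-\int_0^\infty\ba(\gamma_j)\cdot\dot\gamma_j\,dt$, Green's
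formula gives
\begin{equation}
\cA=2\Theta_1=4\int_0^\infty v\dot u\,dt\quad\hbox{(aligned)},\qquad
\cA=2(\Theta_1-\Theta_2)\quad\hbox{(tilted)}.
\label{area}
\end{equation}
On $\gamma_1$ the maximum of $v$ is at $t=0$, so $F_p\le0$ there. In the tilted
regime the loop encloses the rectangle spanned by the four minima. Hence
\begin{equation}
0<\cA\le4u_0(g/4\om^2)^{1/3}\quad\hbox{(aligned)},\qquad
\cA\ge4u_0v_0\quad\hbox{(tilted)}.
\label{bounds}
\end{equation}
In particular $\cA\to0$ as $\om\to\infty$, and $\cA\to\infty$ as $\om\to0$.

We now show that the area is strictly decreasing in the range
\begin{equation}
\om^2\ge\tfrac14(1+6\lambda),\qquad\hbox{that is,}\qquad
\om^2-\lambda\ge\tfrac14u_0^2 .
\label{range}
\end{equation}
This range lies in the aligned regime. It contains circular dots whenever
$g\le4\sqrt2$.

First, $\rho\le u_0$ along $\gamma_1$. Indeed, (\ref{F}) and (\ref{EL}) give
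\[
\tfrac12\partial_t^2\rho^2=F+sF_s+pF_p
=\tfrac14(u_0^2-s)^2+\left[2(\om^2-\lambda)p-\tfrac12s(u_0^2-s)\right]
+w+\rho^2w' .
\]
If $\rho>u_0$, then $p>u_0^2-s>0$ and $w'>0$, so the right side is positive by
(\ref{range}). Since $\dot\rho(0)=0$ and $\rho\to u_0$, a maximum above $u_0$
is impossible.

It follows that $w'\le0$ along the path. Hence $F_s=\frac12(s-u_0^2)+w'<0$ and
$F-pF_p=\frac14(s-u_0^2)^2+w-pw'>0$. For $\sigma=v^2\dot u^2/2F$ we then find
from (\ref{EL}) and (\ref{mono}) that
\begin{equation}
\dot\sigma=\frac{v\dot u\dot v}{F^2}
\left[\dot u\,(F-pF_p)+uv\dot v\,F_s\right]<0\qquad(t>0).
\label{sigma}
\end{equation}

Now let $(\xi,\zeta)=\partial(u,v)/\partial(\om^2)$ and
$\eta=\dot u\zeta-\dot v\xi$. Integration by parts gives
$\partial\cA/\partial(\om^2)=4\int\eta\,dt$. The pair $(\xi,\zeta)$ is the
unique minimizer of $Q+2\int v\zeta\,dt$. This functional does not increase
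under $(\xi,\zeta)\to(|\xi|,-|\zeta|)$, so $\zeta\le0$. Put
$k=\dot u\dot\xi-\ddot u\xi$. The linearized equation for $u$ and the
linearized energy relation give
\[
\dot k=L\eta,\qquad \dot v\dot\zeta-\ddot v\zeta=\tfrac12v^2-k .
\]
For $\vartheta=\eta/\dot u\dot v=\zeta/\dot v-\xi/\dot u$ and $y=\sigma-k$ we
obtain
\begin{equation}
\dot\vartheta=\frac{F\,y}{\dot u^2\dot v^2},\qquad
\dot y=\dot\sigma-L\eta,\qquad
y(0)=-\ddot v(0)\zeta(0)\le0,\qquad y(\infty)=0 .
\label{theta}
\end{equation}

Suppose that $\eta>0$ on a maximal interval $(t_a,t_b)$. There $\vartheta<0$
and $y$ is strictly decreasing. We have $y(t_b)\ge0$: if $t_b$ is finite,
$\vartheta$ reaches zero from below, and otherwise $y(t_b)=0$. So $y>0$ on
$[t_a,t_b)$, which excludes $t_a=0$. But if $t_a>0$, then $\vartheta$ increases
from $\vartheta(t_a)=0$, contrary to $\vartheta<0$. Hence $\eta\le0$
everywhere. If $\eta\equiv0$, then (\ref{theta}) gives $\dot\sigma\equiv0$,
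contrary to (\ref{sigma}). We have proved that
\begin{equation}
\partial\cA/\partial\om<0\quad\hbox{in the range (\ref{range})}.
\label{dA}
\end{equation}

For weak repulsion the area is explicit. Appendix~\ref{weak} shows that, as
$g\to0$ at any fixed $\om>0$,
\begin{equation}
\cA=\sqrt{\frac{8g}{\om}}\int_0^1\left(\frac{1-u}{1+u}\right)^{\om}du\;[1+o(1)].
\label{small}
\end{equation}

\section{Exchange coupling.}

In this section $(g,\om)$ varies in a compact set on which $\om^2\ne\lambda$.
We take $\eps\le\eps_0$, where $\eps_0$ is small but independent of $h$. The
constructions depend smoothly on $(g,\om)$, so the estimates are uniform.

The Hamiltonian commutes with the exchange $P$ and with an antiunitary
reflection $T$:
\[
(P\psi)(q)=\psi(X,Y,-u,-v),\qquad (T\psi)(q)=\overline{\psi(X,-Y,u,-v)} .
\]

\subsection{Localized states.}

Consider the complex action
$\int_0^\infty(\dot\gamma^2+F+i\eps\,\ba\cdot\dot\gamma)\,dt$ for paths from $q$
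to $q_0$. The function $F$ is analytic near $\Gamma$, and the second variation
is invertible at $\eps=0$. The implicit function theorem therefore gives a
critical value $W(q,\eps)$, holomorphic for $q$ in a complex neighbourhood of
$\Gamma$ and small $\eps$. The initial velocity $Z$ of the critical path
satisfies
\begin{equation}
Z=-\tfrac12(\nabla W+i\eps\ba),\qquad Z^2=F .
\label{HJ}
\end{equation}
The constant path is critical for every $\eps$, so $W(q_0)=0$ and $Z(q_0)=0$.
For real $q$ we have $W(q,0)=d(q)$ and $W(q,-\eps)=\overline{W(q,\eps)}$. Hence
\begin{equation}
{\rm Re}\,W=d+O(\eps^2|q-q_0|^2).
\label{ReW}
\end{equation}

Orbits $q(t)$ of $Z$ that start near $\Gamma$ tend exponentially to $q_0$ (see
Appendix~\ref{wkb}). Define
\[
(\cG\alpha)(q)=\int_0^\infty[\alpha(q(t))-\alpha(q_0)]\,dt,\qquad
A_0=e^{-\cG\Delta W/4},\qquad K\alpha=\frac{\Delta(A_0\alpha)}{4A_0},
\]
and $E_0=\Delta W(q_0)/4$. By (\ref{HJ}),
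\[
(H-E)(A_0\alpha\,e^{-W/h})
=-A_0e^{-W/h}\left[hZ\cdot\nabla\alpha+h^2K\alpha+(E-hE_0)\alpha\right].
\]
The right side vanishes formally for $\alpha=\sum h^k\alpha_k$ and
$E=\sum h^{k+1}E_k$ if $\alpha_0=1$ and
\begin{equation}
E_k=-K\alpha_{k-1}(q_0),\qquad
\alpha_k=\cG\Big(K\alpha_{k-1}+\sum_{l=1}^{k-1}E_l\,\alpha_{k-l}\Big).
\label{rec}
\end{equation}
Appendix~\ref{wkb} shows that truncation after $c/h$ terms gives
$\alpha=1+O(h)$ and an energy $\tilde E=hE_0+O(h^2)$ for which the square
bracket is $O(e^{-c/h})$.

Fix a smooth cutoff $\chi$ that is supported near $\Gamma$ and equals one in a
smaller neighbourhood of it. Put $f=\chi A_0\alpha\,e^{-W/h}$. Then
\begin{equation}
|f|+|Df|\le Ce^{-(d-C\eps^2)/h},\qquad
|(H-\tilde E)f|\le C\left(e^{-c/h}+{\bf 1}_{{\rm supp}\nabla\chi}\right)
e^{-(d-C\eps^2)/h}.
\label{res}
\end{equation}
Laplace's method gives $\|f\|^2=(\pi h)^2(\det M_0)^{-1/2}[1+O(h)]$, where
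$M_0$ is the Hessian of ${\rm Re}\,W$ at $q_0$. Define
\[
e_1^\pm=\frac{f\pm Pf}{\sqrt2\,\|f\|},\qquad e_2^\pm=Te_1^\pm .
\]
In the aligned regime we choose $\chi$ symmetric, so that $Tf=f$, and keep only
$e_1^\pm$. In either regime we have as many functions as $F$ has zeros, and
they are orthonormal up to $O(e^{-c/h})$.

\subsection{Exact low-lying states.}

These functions account for all the lowest levels. To see this, localize to
balls of radius $h^{2/5}$ about the zeros of $F$, as in Ref.~\cite{Simon}. The
localization error is $O(h^{6/5})$. In the exterior region $F\ge ch^{4/5}$. In
each ball $F$ equals its quadratic part up to $O(h^{6/5})$. After the constant
part of $\ba$ is gauged away, we have in the ball about $q_0$
\[
\|D\psi\|^2\ge(1-\eps)\|h\nabla\psi\|^2-\eps\|(q-q_0)\psi\|^2 .
\]
So each ball is bounded below by $1-C\eps$ times a nonmagnetic oscillator, up
to $O(h^{6/5})$. By the min-max principle, each zero of $F$ contributes at most
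one level below ${\rm Re}\,\tilde E+ch$.

By (\ref{res}) and the spectral theorem, these levels exist and lie within
$O(e^{-c/h})$ of $\tilde E$. Project the $e_k^\pm$ onto their eigenspaces and
orthonormalize symmetrically. This gives bases $\psi_k^\pm$ of the exact
low-lying singlet $(+)$ and triplet $(-)$ spaces, with
$\|\psi_k^\pm-e_k^\pm\|=O(e^{-c/h})$ and $\psi_2^\pm=T\psi_1^\pm$.

Near $\Pi_j$ we need a sharper bound, which we get by Agmon's method
\cite{Agmon}. Let $n=u$ for $j=1$ and $n=v$ for $j=2$. For small $\delta>0$ put
\[
\Pi^\delta=\{|n|\le\delta\},\qquad
\Phi(q)=\max\{0,\ \dist(q_0,\Pi^\delta)-\dist(q,\Pi^\delta)\}.
\]
This weight is bounded and even in each coordinate. It satisfies $\Phi\le d$,
$\Phi\le CF$ and $|\nabla\Phi|^2\le4F$. On $\Pi^\delta$ it is a constant that
tends to $S_j/2$ as $\delta\to0$. By (\ref{strict}), $\Phi\le d-c$ on
${\rm supp}\nabla\chi$, with $c$ independent of small $\delta$.

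The bound on $\nabla\Phi$ shows that multiplication by $e^{(1-\delta)\Phi/h}$
preserves the form domain, in spite of the Coulomb singularity. For $z$ in the
domain of $H$, real $E=O(h)$ and $z_\Phi=e^{(1-\delta)\Phi/h}z$, integration by
parts gives
\[
\tfrac14\|Dz_\Phi\|^2+\int(\delta F-E)|z_\Phi|^2\,dq
\le{\rm Re}\,\langle z_\Phi,e^{(1-\delta)\Phi/h}(H-E)z\rangle .
\]
Where $\delta F-E<h$ we have $\Phi=O(h)$, and so $|z_\Phi|\le C|z|$. Therefore
\begin{equation}
\|z_\Phi\|+\|Dz_\Phi\|\le C\left(h^{-1}\|e^{\Phi/h}(H-E)z\|+\|z\|\right).
\label{agmon}
\end{equation}

Take a normalized eigenfunction $\sum c_k\psi_k^\pm$ with eigenvalue $E$, and
let $z=\sum c_k(\psi_k^\pm-e_k^\pm)$. By (\ref{res}) the right side of
(\ref{agmon}) is $O(e^{-c/h})$, with $c$ independent of small $\delta$ and
$\eps_0$. We now fix $\delta$ small. By linearity,
\begin{equation}
\|\psi_k^\pm-e_k^\pm\|_{L^2(\Pi^\delta)}
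+\|D(\psi_k^\pm-e_k^\pm)\|_{L^2(\Pi^\delta)}\le Ce^{-(S_j/2+c)/h}.
\label{slab}
\end{equation}

\subsection{Exchange energy.}

We use a version of Herring's surface formula \cite{Herring}. Let
$\theta_j=n/h$ for $|n|\le h$, and $\theta_j={\rm sign}\,n$ elsewhere. Then
\begin{equation}
\cB_j(\phi,\psi)\equiv\langle H\phi,\theta_j\psi\rangle
-\langle\theta_j\phi,H\psi\rangle
=-\frac i4\int_{|n|<h}\left(\overline{D_n\phi}\,\psi+\bar\phi\,D_n\psi\right)dq .
\label{B}
\end{equation}
Note that $\cB_j(P\phi,P\psi)=-\cB_j(\phi,\psi)$. Write $f_1=f$ and $f_2=Tf$.
By (\ref{res}) and (\ref{slab}), for small $\eps_0$,
\begin{equation}
\cB_j(\psi_k^-,\psi_l^+)=\frac{\cB_j(f_k,f_l)+\cB_j(f_k,Pf_l)}{\|f\|^2}
+O(e^{-(S_j+c)/h}).
\label{Bf}
\end{equation}
We call terms of the size of this error negligible.

In the half-space $n\le0$ we have $d>S_j/2$ except at the initial points of the
minimizers. Only neighbourhoods of $m_j$ and its mirror image therefore
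contribute to (\ref{Bf}). The terms $\cB_j(f_k,f_k)$ are also negligible. To
see this for $f$, replace $\theta_j$ by $\theta_j-1$ and $H$ by
$H-{\rm Re}\,\tilde E$ in the middle member of (\ref{B}), and apply (\ref{res})
on $n\le h$.

What remains is the pairing of $f$ with $\overline{f(q^*)}$, where $q^*$ is $q$
with $Y$ and $n$ reversed. This function is $PTf$ for $j=1$ and $Tf$ for $j=2$.
The complex conjugate of the contribution from a small box about $m_j$ is
\[
\int_{|n|<h}[Z_n(q)+O(h)]\,A_0(q)A_0(q^*)\,e^{-[W(q)+W(q^*)]/h}\,dq ,
\]
and the integrand is holomorphic.

At $\eps=0$ the phase $W(q)+W(q^*)$ has a nondegenerate minimum on $\Pi_j$ at
$m_j$. For small $\eps$ it has a unique nearby complex critical point
$m_j(\eps)$, with $Y=0$ by symmetry. Denote the critical value by $\cS_j$ and
the Hessian on $\Pi_j$ by $2M_j$. We shift the three tangential contours
through this point, which produces negligible boundary terms. The derivative of
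the phase with respect to $n$ vanishes at the critical point, so the
integration over $n$ gives a factor $2h[1+O(h)]$. By Laplace's method, the
contribution divided by $\|f\|^2$ is $t_j[1+O(h)]$, where
\begin{equation}
t_j=2\,(Z_nA_0^2)\big|_{m_j(\eps)}
\left(\frac{h\,\det M_0}{\pi\det M_j}\right)^{1/2}e^{-\cS_j/h}.
\label{t}
\end{equation}
The prefactor is positive at $\eps=0$. Reversing $\eps$ conjugates it and
$\cS_j$. Together with the stationarity of the action, this gives
\begin{equation}
{\rm Re}\,\cS_j=S_j+O(\eps^2),\qquad
{\rm Im}\,\cS_j=-2\eps\Theta_j+O(\eps^3).
\label{S}
\end{equation}
In particular, for small $\eps_0$ all negligible terms are exponentially
smaller than $|t_j|$.

Let $H^\pm$ be the matrices of $H$ in the bases $\psi_k^\pm$. Let $N_j$ and
$\cB_j$ be the matrices $\langle\psi_k^-,\theta_j\psi_l^+\rangle$ and
$\cB_j(\psi_k^-,\psi_l^+)$. Equation (\ref{B}) gives the exact relation
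\begin{equation}
H^-N_j-N_jH^+=\cB_j .
\label{inter}
\end{equation}

In the aligned regime these matrices are numbers, and $N_1=1+O(e^{-c/h})$. The
point $m_1$ and its mirror image give conjugate contributions to $\cB_1$. Thus
\begin{equation}
J=2\,{\rm Re}\,t_1+O(h|t_1|).
\label{Jal}
\end{equation}

In the tilted regime $N_1={\rm diag}(1,1)$ and $N_2={\rm diag}(1,-1)$, up to
$O(e^{-c/h})$. The symmetry $T$ commutes with $\theta_1$ and anticommutes with
$\theta_2$. It also makes the diagonal entries of $H^+$ equal. Hence
\begin{equation}
H^+=\begin{pmatrix}E_*&\tau\\ \bar\tau&E_*\end{pmatrix},\qquad
N_j^{-1}H^-N_j=H^++\begin{pmatrix}0&\bar t_j\\ t_j&0\end{pmatrix}+O(h|t_j|).
\label{two}
\end{equation}
Comparing the off-diagonal entries for $j=1$ and $j=2$ gives
$\tau=-\frac12(\bar t_1+\bar t_2)+O(h\max|t_j|)$.

The two amplitudes may be of different exponential orders, so we compute the
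spectrum of $H^-$ from the relation with the smaller one, say $t_1$. A
perturbation of a Hermitian $2\times2$ matrix moves its eigenvalues by at most
a constant times its norm. Therefore
\[
J=|\tau|-|\tau+\bar t_1|+O(h|t_1|).
\]
As a function of $\tau$, the difference of moduli has gradient at most
$\min(2,2|t_1|/|\tau|)$. The error in $\tau$ thus changes it only by
$O(h|t_1|)$. We obtain
\begin{equation}
J=\tfrac12\left(|t_1+t_2|-|t_1-t_2|\right)+O(h\min|t_j|).
\label{Jti}
\end{equation}

Equations (\ref{Jal}) and (\ref{Jti}) have a common form. Put
\begin{align*}
J_0&=2|t_1|, & \varphi&=\arg t_1 &&\hbox{(aligned)},\\
J_0&=\frac{2|t_1t_2|}{|t_1+t_2|+|t_1-t_2|}, & \varphi&=\arg t_1-\arg t_2
&&\hbox{(tilted)},
\end{align*}
with the arguments continued from zero at $\eps=0$. Using (\ref{area}) and
(\ref{S}), we arrive at the main result.

\medskip\noindent{\bf Theorem.} \emph{For every compact set of pairs $g>0$,
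$\om>0$ with $\om^2\ne\lambda$, there are $h_0,\eps_0>0$ such that the exact
exchange coupling of (\ref{H}) satisfies
\begin{equation}
J=J_0\,[\cos\varphi+O(h)],\qquad \varphi=b\,[\cA(g,\om)+O(\eps^2+h)],
\label{main}
\end{equation}
uniformly on that set for $0<h\le h_0$ and $0\le\eps\le\eps_0$. The expansion
of $\varphi$ may be differentiated with respect to $\om$.}
\medskip

The last assertion holds because $\cS_j$ and the prefactor in (\ref{t}) are
real analytic in $(g,\om,\eps)$.

\subsection{Switching.}

We now vary $\om_y$ alone, so that $g$, $h$ and $b$ stay fixed. The energies
$E_{\rm s}$ and $E_{\rm t}$ of (\ref{H}) are infima of affine functions of
$\om^2$. They are concave in $\om^2$, so $J$ is continuous, and every change of
sign gives an exact zero.

\emph{(i) Switching occurs at every nonzero flux. For any $g>0$, $b>0$ and
integer $N$, the function $J(\om)$ changes sign at least $N$ times if $h$ is
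small enough.}

Indeed, $\cA$ is continuous in the tilted regime and unbounded by
(\ref{bounds}). We can therefore choose $N+1$ values of $\om$, in monotone
order, at which $b\cA$ equals consecutive multiples of $\pi$. At fixed $b$ we
have $\eps\to0$ with $h$, and by (\ref{main}) the signs of $J$ at these values
alternate.

\emph{(ii) Fix $g$ and an interval $[\om_1,\om_2]$ in the range (\ref{range}).
There are $b_0,\eps_0>0$ such that, for small $h$ and $b_0\le b\le\eps_0/h$,
all zeros of $J(\om)$ in this interval are simple. Each lies within $O(h/b)$ of
a solution of
\begin{equation}
\varphi(\om)=\left(k+\tfrac12\right)\pi,\qquad k=0,1,2,\dots,
\label{rule}
\end{equation}
and each solution in the interval has exactly one zero that close. The number
of zeros is}
\begin{equation}
\frac b\pi\left[\cA(\om_1)-\cA(\om_2)+O(\eps^2)\right]+O(1).
\label{count}
\end{equation}

To prove this we must bound the derivative of $R=J/J_0-\cos\varphi$. We work on
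a slightly larger interval, where (\ref{dA}) still holds. In the aligned regime
$Y^2+v^2\le CF\le CH$ as forms. The lowest eigenvalue of $H/h$ in each symmetry
sector is bounded and simple, with a gap independent of $h$. By analytic
perturbation theory for forms \cite{Kato}, $J$ extends to a bounded holomorphic
function on a complex neighbourhood of the interval that does not depend on
$h$. By (\ref{t}), $R$ extends to such a neighbourhood too, with
$|R|\le e^{C/h}$. On the real axis $|R|\le Ch$. Since $\ln|R|$ is subharmonic,
\[
\ln|R|\le\ln(Ch)+C\,|{\rm Im}\,\om|/h
\]
near the interval. Cauchy's estimate on discs of radius $h$ now gives
$|R'|\le C$.

On the other hand, (\ref{dA}) and (\ref{main}) give $\varphi'\le-cb$ for small
$\eps_0$ and $h$. A zero of $J$ requires $|\cos\varphi|\le Ch$. For large
$b_0$, the function $\cos\varphi+R$ has a nonvanishing derivative on each
interval where $|\cos\varphi|\le2Ch$, and it has opposite signs at the ends.
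This proves (ii).

At fixed $b$ and $h\to0$, condition (\ref{rule}) becomes
$a^2\cA=(k+\frac12)\pi l_B^2$. The coupling is thus off when the flux through
the exchange loop is an odd multiple of one quarter of the flux quantum. If $g$
is then taken small, (\ref{small}) gives the area in physical units:
\begin{equation}
a^2\cA\simeq\left(\frac{8e^2a}{\kappa m_e\om_x\om_y}\right)^{1/2}
\int_0^1\left(\frac{1-u}{1+u}\right)^{\om_y/\om_x}du .
\label{phys}
\end{equation}
For circular dots the integral equals $2\ln2-1$.

The Heitler-London formula of Ref.~\cite{Itin} misses all these zeros. As
$h\to0$ at fixed $g$ and $\om$, the negative exchange term in its numerator is
at least of order $gh^{-1/2}$, while the other two terms stay bounded. It
therefore predicts a triplet ground state throughout this limit.

\section{Concluding remarks.}

We have proved that the switching by shape proposed in Ref.~\cite{Itin} is a
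property of the exact two-electron Hamiltonian. The coupling is given by
(\ref{Jal}) for an aligned pair and by (\ref{Jti}) for a tilted pair. Its zeros
obey the flux rule (\ref{rule}). In the range (\ref{range}) and for $b\ge b_0$,
narrowing the dots carries $J$ through them one at a time, and their number
(\ref{count}) can be as large as a constant times $1/h$. In the aligned regime
the next orbital level stays higher by an energy of order $\hbar\om_x$.

The results are asymptotic, and $J$ is exponentially small in the limit
considered. We have not estimated $h_0$ or $\eps_0$, and we make no claim about
the values $h\approx2$ plotted in Ref.~\cite{Itin}. The critical shape
$\om^2=\lambda$, stronger fields, and the monotonicity of the area outside the
range (\ref{range}) are not treated here.

\appendix

\section{Area of the loop for weak repulsion}\label{weak}

Fix $\om$ and let $g\to0$. The pair is then aligned and $u_0\to1$. Put
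$v_*=v(0)\le(g/4\om^2)^{1/3}$ and $\beta=gv/4\rho^3>0$. From
$-\ddot v+\om^2v=\beta$ and $\dot v(0)=0$ we get
\begin{equation}
v(t)=\frac1{2\om}\int_0^\infty
\left(e^{-\om|t-t'|}+e^{-\om(t+t')}\right)\beta(t')\,dt',\qquad
\om v_*=\int_0^\infty e^{-\om t}\beta\,dt .
\label{green}
\end{equation}
Hence $|\dot v|\le Cv_*$ on bounded time intervals. So $v\ge v_*/2$ on an
interval $[0,t_0]$ independent of $g$, and there
$\dot u^2\le F\le C(1+g/v_*)$. By (\ref{fast}), $u\ge\tanh(t/2)$. Using $u$ as
the integration variable in (\ref{green}), we find
\[
v_*\ge\frac{cg}{\sqrt{1+g/v_*}}\int_0^{u(t_0)}\frac{v_*\,du}{(u^2+v_*^2)^{3/2}}
\ge\frac{c'g}{v_*\sqrt{1+g/v_*}} .
\]
Thus $v_*^4+gv_*^3\ge cg^2$, which implies $v_*\ge c\sqrt g$.

It follows that $g/\rho\to0$ uniformly along the path. The energy relation in
(\ref{EL}) gives $\dot u=\frac12(1-u^2)+o(1)$ on bounded intervals, so
$u\to\tanh(t/2)$ there together with its derivative. For small fixed $\delta$
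we have $\beta=O(gv_*)$ on $t\ge\delta$, while
\[
\int_0^\delta\beta\,dt
=[1+O(\delta)+o(1)]\,\frac g2\int_0^\infty\frac{v_*\,du}{(u^2+v_*^2)^{3/2}}
=[1+O(\delta)+o(1)]\,\frac{g}{2v_*}.
\]
Let $g\to0$ and then $\delta\to0$ in (\ref{green}). We obtain
$v_*^2\sim g/2\om$ and $v(t)/v_*\to e^{-\om t}$. In the limit
$e^{-t}=(1-u)/(1+u)$. Since $v\le v_*$, dominated convergence in
$\cA=4\int v\,du$ proves (\ref{small}).

\section{Bounds for the localized states}\label{wkb}

Bounds of the following type are standard for analytic wells \cite{HS84}. We
include a proof that is uniform in $\eps$.

At $\eps=0$ the point $q_0$ is an exponentially attracting zero of $Z$ in
$\mathbb C^4$, and $\Gamma$ is a compact forward invariant subset of its basin.
Choose a bounded complex neighbourhood $\Omega$ of $\Gamma$ whose closure lies
in the basin. Let $\phi\ge0$ be smooth, zero near $\Gamma$ and one near
$\partial\Omega$. Using the orbits for $\eps=0$, define
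\[
\ell(q)^2=\int_0^\infty\left[\eta\,|q(t)-q_0|^2+\eta^{-1}\phi(q(t))\right]dt .
\]
For a small constant $\eta>0$ we have $\ell<\frac14$ on $\Gamma$ and $\ell>2$
on $\partial\Omega$. The function $\ell$ is Lipschitz and comparable to
$|q-q_0|$, and $\dot\ell\le-c\ell$ along orbits in $\Omega$. The last
inequality persists for small $\eps$, because $Z$ changes by
$O(\eps|q-q_0|)$. Hence $\cG$, $A_0$ and $K$ are defined on
$\{q\in\Omega:\ell<2\}$. We take ${\rm supp}\,\chi\subset\{\ell<\frac14\}$.

For holomorphic $\alpha$ let $\|\alpha\|_r=\sup_{\ell<r}|\alpha|$, and let
$\frac12\le r<r'\le1$. Cauchy's estimates give
$|K\alpha|\le C\|\alpha\|_{r'}(r'-\ell)^{-2}$. For $\ell\le\frac14$ they also
give $|K\alpha(q)-K\alpha(q_0)|\le C\ell\|\alpha\|_{1/2}$, and the same bound
for $\alpha(q)-\alpha(q_0)$. Integrating along orbits with
$dt\le|d\ell|/c\ell$, we get
\[
\|\cG K\alpha\|_r\le\frac{C\|\alpha\|_{r'}}{r'-r},\qquad
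\|\cG\alpha\|_r\le C\|\alpha\|_r,\qquad
|K\alpha(q_0)|\le C\|\alpha\|_{1/2}.
\]

Fix $N$ and put $\mu_k=\|\alpha_k\|_{1-k/2N}$ for $0\le k\le N$. Then $\mu_0=1$,
and (\ref{rec}) gives
\[
\mu_k\le CN\sum_{l=0}^{k-1}\mu_l\,\mu_{k-1-l}.
\]
Comparison with the Catalan numbers yields $\mu_k\le(4CN)^k$. Taking $N=k$, we
find $\|\alpha_k\|_{1/2}+|E_k|\le(C_1k)^k$ for $k\ge1$.

Now truncate both series at $N=\lfloor1/3C_1h\rfloor$. For $1\le k\le N$ we have
$(C_1kh)^k\le\min(3^{-k},C_1kh\,3^{1-k})$. The second bound gives
$\alpha=1+O(h)$ and $\tilde E=hE_0+O(h^2)$. The terms left uncancelled in the
equation are $h^{N+2}K\alpha_N$ and the products $h^{k+l+1}E_l\alpha_k$ with
$k+l>N$. By the first bound their sum on $\{\ell<\frac14\}$ is
$O(N^23^{-N})=O(e^{-c/h})$.

\end{document}
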